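\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Chi}{Chi}
\DeclareMathOperator{\pa}{par}

\title{Frequently hypercyclic weighted shifts on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize frequent hypercyclicity for weighted backward shifts on $\ell_p(V)$, where $1<p<\infty$ and $V$ is any directed tree, and more generally for shifts on $\ell_p$-sums of reflexive spaces. It is equivalent to a condition on certain resistances, to reiterative hypercyclicity, and to the existence of an ergodic measure with full support. In contrast with the Bayart--Ruzsa theorem, it does not imply chaos, even for constant weights. For every $1\le p<\infty$, we determine the trees on which the Bayart--Ruzsa theorem holds: they are those in which every vertex has a descendant below which there is no branching.
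\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shifts on trees}
This paper deals with the dynamics of weighted backward shifts when the index set $\Z_+$ or $\Z$ is replaced by a tree.

A \emph{directed tree} is a countable tree $V$ whose edges are oriented from parents to children, in such a way that each vertex $v$ has at most one parent $\pa(v)$. At most one vertex has no parent; if there is one, it is called the \emph{root}. We write $\Chi(v)$ for the set of children of $v$. We always assume that $\Chi(v)\ne\emptyset$ for all $v$, since otherwise no shift has dense range. A vertex counts among its own descendants, but not among its own ancestors. A \emph{ray} is an infinite sequence of vertices, each of which is the parent of the next one. We fix a \emph{level} function $v\mapsto|v|\in\Z$ such that $|v|=|\pa(v)|+1$, with the root (if any) at level $0$.

Let $1\le p<\infty$; the scalars may be real or complex. A \emph{weighted shift} on $\ell_p(V)$ is a bounded operator of the form
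\[ (B_wf)(v)=\sum_{u\in\Chi(v)}w_uf(u),\]
where the weights $w_u$ are non-zero scalars. It is convenient to move the weights into the norm. If $\mu:V\to(0,\infty)$ satisfies $\mu(u)=\mu(\pa(u))/|w_u|$, then a diagonal isometry conjugates $B_w$ to the operator
\[ (Bf)(v)=\sum_{u\in\Chi(v)}f(u)\]
acting on the space $\ell_p(V,\mu)$ with norm $\|f\|=\bigl(\sum_v|f(v)|^p\mu(v)^p\bigr)^{1/p}$. We denote by $e_v$ the indicator function of $\{v\}$. Since $Be_v=e_{\pa(v)}$, we have
\begin{equation}\label{ratio}
\mu(\pa(v))\le\|B\|\,\mu(v).
\end{equation}

The operator theory of these shifts was developed in \cite{JJS}, and the study of their dynamics began in \cite{MA}. Grosse-Erdmann and Papathanasiou characterized hypercyclicity and topological mixing in \cite{GP1}, and chaos (hypercyclicity with a dense set of periodic points) in \cite{GP2}. Their condition for chaos involves flows and capacities on the tree.

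Grouping the vertices by levels leads to a wider class of operators, studied by Menet and Papathanasiou \cite{MP}. Let $(X_k)_{k\in\Z}$ be separable Banach spaces, some of which may be $\{0\}$, and let $X$ be their $\ell_p$-sum. We regard each $X_k$ as a subspace of $X$, and we write $x_k$ for the $k$-th coordinate of $x\in X$. A \emph{shift} on $X$ is a bounded operator $B$ such that $B(X_k)\subseteq X_{k-1}$ for all $k$.

\subsection{Frequent hypercyclicity}
An operator is \emph{frequently hypercyclic} \cite{BG} if it has an orbit whose set of visiting times to each non-empty open set has positive lower density. Using upper density or upper Banach density instead, one obtains \emph{$\mathcal U$-frequent} and \emph{reiterative} hypercyclicity. An ergodic measure with full support yields frequent hypercyclicity by Birkhoff's theorem. (All measures are Borel probability measures.) For Hilbert space operators in general, the existence of such a measure, frequent hypercyclicity, $\mathcal U$-frequent hypercyclicity and chaos are pairwise distinct properties \cite{GMM1}.

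For weighted shifts on $\ell_p(\Z_+)$ or $\ell_p(\Z)$, these distinctions disappear. Bayart and Ruzsa \cite{BR} proved that frequent and $\mathcal U$-frequent hypercyclicity are equivalent to chaos, and reiterative hypercyclicity was added to the list in \cite{BMPP}. This leads to the following problem.

\begin{question}\label{main}
Which weighted shifts on $\ell_p(V)$ are frequently hypercyclic? Are they necessarily chaotic?
\end{question}

To the best of our knowledge, both parts have remained open. Chaos is a sufficient condition. The difference set argument of \cite{BR} gives a necessary summability condition for shifts on $\ell_p$-sums; see the recent paper \cite{CDZ} on lattice graphs. Outside the setting of trees, Steenbeck has constructed an invertible Hilbert space operator of shift type that has a non-trivial invariant measure but no eigenvalue. We rely for this on the account in \cite{Zh}, where frequently hypercyclic Hilbert space shifts without unimodular eigenvalues are obtained. So the mere existence of such operators is not new, and our concern is what happens for scalar weights on a given tree.

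Our approach comes from the work of Grivaux, Matheron and Menet \cite{GMM2} on invariant measures for shifts on $\ell_p(\Z_+)$. An invariant measure gives the same mass to all the sets $B^{-n}(K)$, so a single bounded set $K$ of large measure constrains the weights at every depth. In \cite{GMM2}, this principle is used to prove that invariant measures of different shifts are orthogonal. It is also shown there that a non-trivial invariant measure exists only if $\sum|w_1\cdots w_n|^{-p}<\infty$, and invariant product measures are described as the laws of the series $\sum\xi_n(w_1\cdots w_n)^{-1}e_n$ with i.i.d.\ coefficients. We replace the scalars $\xi_n$ by a stationary sequence of \emph{flows}. When there are few flows, the principle above forces chaos. When the tree keeps branching, a random flow can choose its route so as to cross the heavy parts of the tree at a sparse set of times.

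\subsection{Organization of the paper}
Section \ref{S2} describes the invariant measures of a shift. In Section \ref{S3} we answer the first part of Question \ref{main} for shifts on $\ell_p$-sums of reflexive spaces (Theorem \ref{criterion}). This covers all trees if $p>1$, and the trees with finite levels if $p=1$. For rooted trees, the criterion is an explicit condition on the weights (Corollary \ref{rooted}). The second part of the question is answered, for every tree and every $p$, by Theorem \ref{trees}, whose two halves are proved in Sections \ref{S4} and \ref{S5}. In Section \ref{S6} we give a counterexample with constant weights, we show that the Bayart--Ruzsa theorem holds for matrix weights exactly when their size is bounded, and we find the rooted trees on which an invariant measure forces a fixed point. Section \ref{S7} lists some questions.

\section{Invariant measures and flows}\label{S2}

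In this section and the next, $B$ is a shift on an $\ell_p$-sum $X$. We also let $B$ act coordinatewise on $\prod_kX_k$.

A \emph{flow} is a sequence $y\in\prod_kX_k$ such that $By_k=y_{k-1}$ for all $k$. The flows form a Polish space $\cF$ for the product topology, and the fixed points of $B$ are the flows that belong to $X$. For $\theta\in\{0,1\}^\Z$ and $x\in X$, set $\theta x:=(\theta_kx_k)_k$. The map $(\theta,x)\mapsto\theta x$ is continuous, and
\begin{equation}\label{twist}
B(\theta x)=(\tau\theta)(Bx),\qquad\text{where }(\tau\theta)_k=\theta_{k+1}.
\end{equation}

The following link between periodic points and fixed points is essentially known; compare \cite{GP2,MP}.

\begin{fact}\label{per}
If $x$ is a periodic point of $B$ and $j\in\Z$, then there is a fixed point $y$ with $y_j=x_j$. The periodic points are dense in $X$ if and only if, for each $j$, the $j$-th coordinates of the fixed points are dense in $X_j$.
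\end{fact}
\begin{proof}
Let $\theta^d$ be the indicator function of $j+d\Z$. If $B^dx=x$, then $B^d(\theta^dx)=\theta^dx$ by \eqref{twist}, and we may take $y:=\sum_{l=0}^{d-1}B^l(\theta^dx)$. Conversely, if $y$ is a fixed point, then the periodic points $\theta^dy$ tend to $y_j$ as $d\to\infty$. Since the periodic points form a linear subspace, the second assertion follows.
\end{proof}

\begin{definition}
A \emph{random flow} is a measurable map $Y:\Omega\to\cF$, where $(\Omega,\PP,\sigma)$ is an invertible probability-preserving system. Its \emph{diagonal} is
\[ \widetilde Y(\omega):=\bigl(Y_k(\sigma^k\omega)\bigr)_{k\in\Z}.\]
We say that $Y$ is \emph{admissible} if $\widetilde Y\in X$ almost surely.
\end{definition}

Note that $\widetilde Y_k$ has the same law as $Y_k$, and that
\begin{equation}\label{equiv}
B\widetilde Y=\widetilde Y\circ\sigma.
\end{equation}

\begin{lemma}\label{tight}
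\begin{enumerate}[\rm (a)]
\item The invariant measures of $B$ are exactly the laws of the diagonals of admissible random flows.
\item Let $Y$ be admissible, and let $a_k\ge0$ satisfy $\inf_k\PP(\|Y_k\|\ge a_k)>0$. Then $\sum_ka_k^p<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) These laws are invariant by \eqref{equiv}. Conversely, let $m$ be invariant. By Kolmogorov's extension theorem, the space of two-sided orbits $\omega=(x^{(n)})_{n\in\Z}$ of $B$ carries a shift-invariant measure under which $x^{(0)}$ has law $m$. The formula $Y_k(\omega):=x^{(-k)}_k$ defines a random flow with diagonal $x^{(0)}$.

(b) Let $\delta$ be the infimum, and choose $M$ such that $\PP(\|\widetilde Y\|>M)\le\delta/2$. For every $k$, the event $\{\|\widetilde Y\|\le M,\ \|\widetilde Y_k\|\ge a_k\}$ has probability at least $\delta/2$. Integrating $\|\widetilde Y\|^p$ over $\{\|\widetilde Y\|\le M\}$, we get $\frac\delta2\sum_ka_k^p\le M^p$.
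\end{proof}

Let $\cM(B)$ be the closure of the union of the supports of all $B$-invariant measures. The next proof uses \eqref{twist} to randomize an invariant measure, as is done with unimodular multipliers in \cite[Section 6.1]{GMM2}.

\begin{proposition}\label{M}
\begin{enumerate}[\rm (a)]
\item $\cM(B)$ is a closed linear subspace of $X$. If $Y$ is an admissible random flow, then $Y_j\in\cM(B)$ almost surely, for every $j$.
\item If $\cM(B)=X$, then $B$ has an ergodic measure with full support and is topologically mixing.
\end{enumerate}
\end{proposition}
\begin{proof}
For $0<\varepsilon<1$, let $\beta_\varepsilon$ be the Bernoulli measure on $\{0,1\}^\Z$ with $\beta_\varepsilon(\theta_k=1)=\varepsilon$. It is $\tau$-invariant and has full support.

(a) Linear combinations of independent random vectors with invariant laws have invariant laws, so $\cM(B)$ is a linear subspace. If $m$ is invariant, then so is the image of $\beta_{1/2}\otimes m$ under $(\theta,x)\mapsto\theta x$, by \eqref{twist}. The support of this image contains $x_j$ for every $x\in\operatorname{supp}m$. Taking for $m$ the law of $\widetilde Y$, we see that $\widetilde Y_j\in\cM(B)$ almost surely. The same then holds for $Y_j$.

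(b) Let $(O_i)_{i\ge1}$ be a basis of non-empty open sets for $X$. By ergodic decomposition, there are ergodic measures $m_i$ with $m_i(O_i)>0$. Almost every ergodic component of $\bigotimes_im_i$ under $B\times B\times\cdots$ has marginals $m_i$. Let $(\xi^i)_{i\ge1}$ be distributed according to such a component.

Let $\theta^i$, $i\ge1$, be independent of each other and of $(\xi^i)$, with laws $\beta_{\varepsilon_i}$. Since $\int\|\theta x\|^p\,d\beta_\varepsilon(\theta)=\varepsilon\|x\|^p$, dominated convergence allows us to choose $\varepsilon_i$ so that $\EE\min(1,\|\theta^i\xi^i\|)\le2^{-i}$. Then the series
\[ \zeta:=\sum_{i\ge1}\theta^i\xi^i\]
converges almost surely. By \eqref{twist}, the law of $\zeta$ is $B$-invariant, and the resulting system is a factor of the product of an ergodic system with a Bernoulli shift. Hence it is ergodic.

Fix $i$, and condition on a value of $(\xi^l)_l$ such that $\xi^i\in O_i$ and the series converges almost surely. Such values have positive probability. The terms $\theta^l\xi^l$ are now independent, and both $0$ and $\xi^l$ lie in the support of the $l$-th term. Given $r>0$, choose $n\ge i$ such that the sum over $l>n$ has norm less than $r$ with positive probability. Independently of this, the sum over $l\le n$ is within $r$ of $\xi^i$ with positive probability. Taking $r$ small, we get $\PP(\zeta\in O_i)>0$. So the law $m$ of $\zeta$ has full support.

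Finally, write $x_I$ for the restriction of $x$ to a set $I\subseteq\Z$. Let $u,u'\in X$ be supported in a finite set $I$, and let $r>0$. We have $m(\|x_{I\pm n}\|\ge r)\to0$ as $n\to\infty$. Since $m$ is invariant with full support, for all large $n$ there are $x,x'\in X$ such that the four vectors
\[ x-u,\qquad (B^nx)_{I-n},\qquad B^nx'-u',\qquad x'_{I+n}\]
have norm less than $r$. Then $z:=x_I+x'_{I+n}$ is within $2r$ of $u$, and $B^nz=(B^nx)_{I-n}+(B^nx')_I$ is within $2r$ of $u'$. Thus $B$ is topologically mixing.
\end{proof}

\section{A general criterion for frequent hypercyclicity}\label{S3}

Let $j\in\Z$ and $U\subseteq X_j$. For a finite set $S\subseteq\Z$, put $s:=\max(S\cup\{0\})$ and define the \emph{resistance}
\[ R_U(S):=\inf\Bigl\{\sum_{k\in S}\|B^{s-k}z\|^p;\ z\in X_{j+s},\ B^sz\in U\Bigr\},\]
with $\inf\emptyset=\infty$. This is the least energy needed to pass through $U$ when only the levels in $j+S$ are counted. It is non-decreasing in $S$. For infinite $S$, we define $R_U(S)$ as the supremum over the finite subsets of $S$.

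\begin{definition}
The set $U\subseteq X_j$ is \emph{attainable} if there is a set $A\subseteq\Z$ of positive upper Banach density such that
\[ \sup_{m\in A}R_U(m-A)<\infty.\]
\end{definition}

\begin{theorem}\label{criterion}
Let $1\le p<\infty$, and let $B$ be a shift on an $\ell_p$-sum of separable reflexive spaces $X_k$. The following are equivalent.
\begin{enumerate}[\rm (1)]
\item $B$ is frequently hypercyclic.
\item $B$ is $\mathcal U$-frequently hypercyclic.
\item $B$ is reiteratively hypercyclic.
\item $B$ has an invariant measure with full support.
\item $B$ has an ergodic measure with full support.
\item For every $j$, every non-empty open subset of $X_j$ is attainable.
\end{enumerate}
These conditions imply that $B$ is topologically mixing.
\end{theorem}

For $p>1$, the implications from (2) and (3) to (4) are cases of general results of \cite{GM} and \cite{GL}. The point of the theorem is that they can be reversed, and that everything is decided by (6).

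On a rooted tree, resistances are computed by the series and parallel laws. Let $v\in V$, and let $S\subseteq\Z$ be a finite set containing $0$. For a descendant $u$ of $v$ with $|u|-|v|=k$, set $r(u):=0$ if $k>\max S$, and otherwise
\[ r(u):=\mathbf 1_S(k)\,\mu(u)^p+\Bigl(\sum_{u'\in\Chi(u)}r(u')^{-1/(p-1)}\Bigr)^{-(p-1)}.\]
Here $1/0=\infty$ and $1/\infty=0$, and the last term is read as $\inf_{u'}r(u')$ if $p=1$. Put $R_v(S):=r(v)$, and extend $R_v$ to infinite sets as before.

\begin{corollary}\label{rooted}
Let $V$ be a rooted tree. Assume that $1<p<\infty$, or that $p=1$ and every vertex has finitely many children. Then $B$ is frequently hypercyclic on $\ell_p(V,\mu)$ if and only if, for every $v\in V$, there is a set $A\subseteq\Z$ of positive upper Banach density such that $\sup_{m\in A}R_v(m-A)<\infty$.
\end{corollary}

The proofs rest on three lemmas. The first is a form of Furstenberg's correspondence principle. For $C<\infty$, let
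\[ \cA_{U,C}:=\{A\subseteq\Z;\ R_U(m-A)\le C\text{ for all }m\in A\}.\]
We view this family as a subset of $\{0,1\}^\Z$. It is closed, since non-membership is witnessed by a finite subset of $A$. It is invariant under $\sigma A:=A-1$ and under $\sigma^{-1}$.

\begin{lemma}\label{corr}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $U$ is attainable.
\item There are $C<\infty$ and $\delta>0$ for which one can find arbitrarily long intervals $I$ and sets $A_I\in\cA_{U,C}$ with $\#(A_I\cap I)\ge\delta\,\#I$.
\item For some $C<\infty$, there is a $\sigma$-ergodic measure $\PP$ on $\cA_{U,C}$ with $\PP(0\in A)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (i) implies (ii). Under (ii), a weak$^*$ cluster point of the measures $\frac1{\#I}\sum_{n\in I}\delta_{A_I-n}$, as $\#I\to\infty$, is invariant and gives mass at least $\delta$ to the clopen set $\{0\in A\}$. One of its ergodic components satisfies (iii). Under (iii), almost every $A$ has positive density, which gives (i).
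\end{proof}

\begin{lemma}\label{nec}
If $B$ is reiteratively hypercyclic or has an invariant measure with full support, then every non-empty open set $U\subseteq X_j$ is attainable. Reflexivity is not needed here.
\end{lemma}
\begin{proof}
For large $M$, the open set $\{x\in X;\ \|x\|<M,\ x_j\in U\}$ is non-empty. Under either assumption, the orbit of some vector $x$ visits it along a set $N\subseteq\Z_+$ of positive upper Banach density.

Let $I$ be a finite interval. For $m,n\in N\cap I$, put
\[ c(m,n):=\|B^nx_{j+m}\|^p=\|(B^nx)_{j+m-n}\|^p.\]
We have $\sum_mc(m,n)\le M^p$ for each $n$. Hence the set
\[ A_I:=\Bigl\{m\in N\cap I;\ \sum_{n\in N\cap I}c(m,n)\le2M^p\Bigr\}\]
contains at least half of $N\cap I$. Let $m\in A_I$ and $n_0:=\min A_I$. Since $B^mx_{j+m}=(B^mx)_j\in U$, we may use $z:=B^{n_0}x_{j+m}$ in the definition of $R_U(m-A_I)$. This gives $R_U(m-A_I)\le2M^p$. So condition (ii) of Lemma \ref{corr} holds.
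\end{proof}

\begin{lemma}\label{suff}
Assume that the spaces $X_k$ are reflexive. If a ball $U\subseteq X_j$ is attainable, then $\overline U$ meets $\cM(B)$.
\end{lemma}
\begin{proof}
Take $C$ and $\PP$ as in Lemma \ref{corr}(iii). By ergodicity, almost every $A$ is unbounded below.

\begin{fact}\label{flow}
If $A\in\cA_{U,C}$ contains $0$ and is unbounded below, then there is a flow $y$ such that
\begin{equation}\label{select}
y_j\in\overline U\qquad\text{and}\qquad\sum_{k\in-A}\|y_{j+k}\|^p\le C+1.
\end{equation}
\end{fact}
\begin{proof}[Proof of Fact \ref{flow}]
Let $S_l:=(-A)\cap[-l,l]$ and $s_l:=\max S_l$, so that $s_l\to\infty$. Since $R_U(S_l)\le C$, there are vectors $y^l_k\in X_k$, $k\le j+s_l$, such that
\[ By^l_k=y^l_{k-1},\qquad y^l_j\in U,\qquad\sum_{k\in S_l}\|y^l_{j+k}\|^p\le C+1.\]
Given $k\in\Z$, pick $k'\in-A$ with $k'\ge k$. Then $\|y^l_{j+k}\|\le\|B^{k'-k}\|(C+1)^{1/p}$ for large $l$. By reflexivity and a diagonal argument, all coordinates converge weakly along a subsequence. The limit is a flow. It satisfies \eqref{select} because $\overline U$ is weakly closed and the norms are weakly lower semicontinuous.
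\end{proof}

The pairs $(A,y)$ satisfying \eqref{select} form a Borel subset of $\cA_{U,C}\times\cF$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, such a set has a universally measurable selection over its projection. So there is a Borel map $A\mapsto y(A)\in\cF$ such that $y(A)=0$ if $0\notin A$, and \eqref{select} holds for almost every $A$ containing $0$.

Consider the random flow $Y:=y\circ\sigma^{-j}$. Its diagonal is given by $\widetilde Y_{j+k}(A)=y_{j+k}(A-k)$. By invariance of $\PP$ (this is the mass transport principle),
\begin{align*}
\EE\Bigl(\mathbf 1_{\{0\in A\}}\sum_{k\in\Z}\|\widetilde Y_{j+k}(A)\|^p\Bigr)
&=\sum_{k\in\Z}\EE\bigl(\mathbf 1_{\{0\in A\}}\|y_{j+k}(A-k)\|^p\bigr)\\
&=\sum_{k\in\Z}\EE\bigl(\mathbf 1_{\{-k\in A\}}\|y_{j+k}(A)\|^p\bigr)\le C+1.
\end{align*}
Hence $\widetilde Y\in X$ almost surely on $\{0\in A\}$. For almost every $A$ there is $n\ge0$ with $0\in\sigma^{-n}A$, and then $\widetilde Y(A)=B^n\widetilde Y(\sigma^{-n}A)\in X$ by \eqref{equiv}. So $Y$ is admissible. As $Y_j\in\overline U$ with positive probability, Proposition \ref{M}(a) completes the proof.
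\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implications (5)$\Rightarrow$(1)$\Rightarrow$(2)$\Rightarrow$(3) and (5)$\Rightarrow$(4) hold for any operator. By Lemma \ref{nec}, each of (3) and (4) implies (6). If (6) holds, then the closed subspace $\cM(B)$ contains every $X_j$ by Lemma \ref{suff}, so $\cM(B)=X$. Proposition \ref{M}(b) gives (5) and topological mixing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rooted}]
By H\"older's inequality, the infimum of $\sum_i|t_i|^pr_i$ subject to $\sum_it_i=1$ is $\bigl(\sum_ir_i^{-1/(p-1)}\bigr)^{-(p-1)}$, or $\inf_ir_i$ if $p=1$. It is approached by finitely supported families. Let $s:=\max S$. By induction, $R_v(S)$ is the infimum of $\sum_{k\in S,\,k\ge0}\|B^{s-k}z\|^p$ over the vectors $z\in X_{|v|+s}$ that are supported on descendants of $v$ and satisfy $B^sz=e_v$.

Restricting to the descendants of $v$ and normalizing, we get $R_v(S)\le R_U(S)$ for $U=\{f\in X_{|v|};\ |f(v)|>1\}$. So the condition is necessary by Lemma \ref{nec}. Conversely, for any ball $U$ centred at $e_v$, we have $R_U(S)\le R_v(S)+\sum_u\mu(u)^p$, where $u$ runs over the finitely many ancestors of $v$. So the condition implies that $e_v\in\cM(B)$ for all $v$, by Lemma \ref{suff}, and Proposition \ref{M} applies.
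\end{proof}

\begin{remark}
By Facts \ref{per} and \ref{flow}, chaos corresponds to the possibility of always taking $A=\Z$ in (6). On a rooted tree this means that $R_v(\Z)<\infty$ for all $v$, in agreement with the description of chaos by capacities in \cite{GP2}.
\end{remark}

\section{Chaos \textit{via} bare vertices}\label{S4}

We turn to the second part of Question \ref{main}. Call a vertex \emph{bare} if each of its descendants has exactly one child.

\begin{theorem}\label{trees}
Let $V$ be a directed tree, rooted or not, and let $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item Every frequently hypercyclic weighted shift on $\ell_p(V)$ is chaotic.
\item Every vertex of $V$ has a bare descendant.
\end{enumerate}
If $V$ has no bare vertex, then some weighted shift on $\ell_p(V)$ has an ergodic measure with full support, but no non-zero periodic point and no unimodular eigenvalue.
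\end{theorem}

Thus the Bayart--Ruzsa theorem fails on the binary tree, and also on trees whose levels grow arbitrarily slowly. In this section we prove that (b) implies (a). We use the following version of the difference set argument of \cite{BR}.

\begin{lemma}\label{synd}
Let $U$ be attainable, and let $a_k\ge0$ satisfy $\sum_{k\in S}a_k\le R_U(S)$ for all finite sets $S$. Then $\sum_{k\in F}a_k<\infty$ for some set $F\subseteq\Z$ that meets every sufficiently long interval.
\end{lemma}
\begin{proof}
Take $C$ and $\PP$ as in Lemma \ref{corr}(iii), and let $\delta:=\PP(0\in A)$. We have $\sum_{k\in-A}a_k\le C$ when $0\in A$. Hence $\sum_ka_k\,\PP(0\in A,\,-k\in A)\le C$. By Khintchine's recurrence theorem, the set $F$ of those $k$ for which this probability exceeds $\delta^2/2$ meets every sufficiently long interval.
\end{proof}

\begin{proof}[Proof of {\rm (b)$\Rightarrow$(a)} in Theorem \ref{trees}]
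Let $B$ be frequently hypercyclic on $\ell_p(V,\mu)$. By Lemma \ref{nec}, all non-empty open subsets of the spaces $X_j$ are attainable.

Let $u$ be a bare vertex, with descendants $u=u_0,u_1,\dots$. Lemma \ref{synd} applies to $U:=\{f\in X_{|u|};\ |f(u)|>1\}$, with $a_k:=\mu(u_k)^p$ for $k\ge0$ and $a_k:=0$ for $k<0$. Together with \eqref{ratio}, it gives $\sum_k\mu(u_k)^p<\infty$. By (b), every vertex $v$ is therefore the origin of a ray on which $\mu^p$ is summable. Let $y^v$ be the indicator function of the union of this ray and the set of ancestors of $v$. It is a flow, and $y^v_{|v|}=e_v$.

Any two vertices are descendants of a common vertex. So $\mu^p$ is summable over the ancestors either of every vertex or of none. In the first case, which includes rooted trees, every $y^v$ is a fixed point, and $B$ is chaotic by Fact \ref{per}.

Consider the second case. Fix $v\in V$ and $\varepsilon>0$, and let $j:=|v|$. We claim that there is a finitely supported $g\in X_j$ with
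\[ \|g\|<\varepsilon\qquad\text{and}\qquad\sum_ug(u)=1.\]
Otherwise, by homogeneity, changes of signs and density, we have $\sum_u|g(u)|\le\|g\|/\varepsilon$ for all $g\in X_j$. Let $U\subseteq X_j$ be the open ball with centre $e_v$ and radius $\varepsilon/2$. For $f\in U$ and $n\ge0$, the number $(B^nf)(\pa^n(v))$ is the sum of $f$ over a set containing $v$, so its modulus is at least $1/2$. Thus Lemma \ref{synd} applies with $a_{-n}:=2^{-p}\mu(\pa^n(v))^p$ for $n\ge0$ and $a_k:=0$ for $k>0$. Using \eqref{ratio} again, we get $\sum_n\mu(\pa^n(v))^p<\infty$. This contradiction proves the claim.

Since $e_v-g$ has finite support and sum $0$, the flow $y^v-\sum_ug(u)y^u$ vanishes on all sufficiently negative levels. Hence it is a fixed point. Its $j$-th coordinate is $e_v-g$, so Fact \ref{per} shows again that $B$ is chaotic.
\end{proof}

\section{Non-chaoticity \textit{via} barriers}\label{S5}

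To rule out fixed points, we place heavy vertices on every ray. The following cutset argument is standard in the theory of flows on networks.

\begin{fact}\label{cut}
Let $W\subseteq V$ satisfy $\sum_{u\in W}1/\mu(u)<\infty$, and assume that every ray starting at $v$ meets $W$ infinitely often. If $f\in\ell_p(V,\mu)$ and $|Bf|=|f|$, then $f(v)=0$.
\end{fact}
\begin{proof}
Let $W_n:=\{u\in W;\ |u|\ge n\}$, and let $F(u)$ be the sum of $|f|$ over the descendants of $u$ that lie in $W_n$. We have
\[ F(u)\ge\sum_{u'\in\Chi(u)}F(u')\qquad\text{and}\qquad|f(u)|\le\sum_{u'\in\Chi(u)}|f(u')|.\]
If $|f(v)|>F(v)$, there is therefore a ray starting at $v$ along which $|f|>F$. Such a ray avoids $W_n$, which is impossible. Hence $|f(v)|\le F(v)\le\|f\|\sum_{u\in W_n}1/\mu(u)$, and we let $n\to\infty$.
\end{proof}

The next lemma contains the main construction. Every ray will cross one barrier at each stage $i$, but the depth of this barrier can be chosen among $2^i$ values. A stationary sequence of rays can then make all its crossings of stage $i$ during a set of times of density $2^{-i}$.

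\begin{lemma}\label{barrier}
Let $o$ be a vertex with no bare descendant. There exist
\begin{itemize}
\item[-] a subtree $Q$ with root $o$, in which each vertex has one or two children;
\item[-] a function $\nu:Q\to(0,\infty)$ with $\nu(o)=1$ and $\nu(u)/\nu(\pa(u))\in\{\frac12,1,2\}$ for $u\ne o$;
\item[-] a set $W\subseteq Q$;
\item[-] a random ray $\gamma=(\gamma_k)_{k\ge0}$ of $Q$ starting at $o$, defined on an invertible probability-preserving system $(\Omega,\PP,\sigma)$,
\end{itemize}
with the following properties.
\begin{enumerate}[\rm (i)]
\item Every ray of $Q$ meets $W$ infinitely often, and $\sum_{u\in W}1/\nu(u)\le1$.
\item Every vertex of $Q$ lies on $\gamma$ with positive probability.
\item $\sum_{k\ge0}\nu\bigl(\gamma_k(\sigma^k\omega)\bigr)<\infty$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
Depths are measured from $o$. For $i\ge1$, put
\[ H_i:=2^{2i^2},\qquad L_i:=4i^2,\qquad N_i:=2^iL_i.\]
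We construct $Q$ together with integers $0=d_1<b_1<c_1<d_2<\cdots$.

Suppose that $Q$ has been constructed down to depth $d_i$, where it has finitely many vertices. None of their descendants is bare. So below each of them we can bifurcate $i$ times in succession, and then prolong all paths to a common depth $b_i$. Each vertex of depth $d_i$ thus has $2^i$ descendants of depth $b_i$ in $Q$, which we label by $s\in\{0,\dots,2^i-1\}$. Choose a multiple $c_i$ of $N_i$ with $c_i\ge2b_i+2i^2$, and prolong each path without branching down to depth $d_{i+1}:=c_i+N_i$. On each path with label $s$, put the vertex of depth $c_i+sL_i$ into $W$.

The rays of $Q$ starting at $o$ correspond to the sequences of labels $(s_i)_{i\ge1}$. If $v$ is the vertex of depth $k$ on such a ray, set
\begin{equation}\label{nu}
\nu(v):=\max\Bigl(2^{-k},\ \max_{i:\,b_i\le k}H_i\,2^{-|k-c_i-s_iL_i|}\Bigr).
\end{equation}
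This is well defined, since $v$ determines $s_i$ when $b_i\le k$. Each term is a power of $2$ that is doubled or halved along an edge. When the $i$-th term first appears, at $k=b_i$, it is at most $2^{-b_i}$ and does not affect the maximum. So the ratios of $\nu$ are as required.

At stage $i$ we put $2^{1+\cdots+i}\le2^{i^2}$ vertices into $W$, and $\nu\ge H_i$ at each of them. This proves (i).

Let $\Omega:=\prod_{i\ge1}\{0,\dots,N_i-1\}$, with the product of the uniform measures. Let $\sigma$ add $1$ modulo $N_i$ to the $i$-th coordinate, for every $i$. We define $\gamma(\omega)$ to be the ray with labels
\[ s_i(\omega):=\lfloor\omega_i/L_i\rfloor.\]
The labels are independent and uniformly distributed, so (ii) holds.

To prove (iii), put $t_{i,k}:=k-c_i-s_i(\sigma^k\omega)L_i$. By \eqref{nu},
\[ \sum_{k\ge0}\nu\bigl(\gamma_k(\sigma^k\omega)\bigr)\le2+\sum_{i\ge1}E_i(\omega),\qquad\text{where}\quad E_i(\omega):=H_i\sum_{k\ge0}2^{-|t_{i,k}|}.\]
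For fixed $i$, the map $k\mapsto t_{i,k}$ takes each value at most $2^i$ times. In particular, $E_i(\omega)$ is always finite. Since $N_i$ divides $c_i$, the definition of $s_i$ shows that
\[ \omega_i+t_{i,k}\in[0,L_i)+N_i\Z\qquad\text{for all }k.\]
If $2L_i\le\omega_i\le N_i-L_i$, this forces $|t_{i,k}|\ge L_i$ for all $k$, and hence
\[ E_i(\omega)\le H_i\,2^i\cdot4\cdot2^{-L_i}\le4\cdot2^{-i}.\]
The condition on $\omega_i$ fails with probability at most $3\cdot2^{-i}$. By the Borel--Cantelli lemma, $\sum_iE_i<\infty$ almost surely.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{trees}]
Let $V_0$ be the set of vertices with no bare descendant; it is stable under taking descendants. We construct $\mu$ such that $B$ has an ergodic measure with full support, while all periodic points and all unimodular eigenvectors vanish on $V_0$. This proves both (a)$\Rightarrow$(b) and the last assertion of the theorem.

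\smallskip
\emph{The weights.} Let $o$ be the root if there is one, and any vertex otherwise. Let $\Sigma$ be the set of ancestors of $o$, and put $\mu(\pa^n(o)):=2^{-n}$ on $\Sigma$.

We partition $V\setminus\Sigma$ into subtrees $Q_t$, whose roots $t$ we call \emph{tops}. The first tops are $o$ and the children of vertices of $\Sigma$ that are not in $\Sigma$. To a top $t\in V_0$ we attach $Q_t,\nu_t,W_t$ and a random ray $\gamma^t$ by Lemma \ref{barrier}. For a top $t\notin V_0$, let $Q_t$ be a ray that starts at $t$ and passes through a bare vertex, so that $Q_t\cap V_0=\emptyset$. In this case we put $\nu_t(v):=2^{|t|-|v|}$ and $W_t:=\emptyset$, and $\gamma^t$ is this ray. In both cases, the children of vertices of $Q_t$ that are not in $Q_t$ become tops, and we iterate. Every vertex outside $\Sigma$ is reached after finitely many steps.

Enumerate the tops as $t_1,t_2,\dots$. By induction on the number of steps, define
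\[ \mu(t_l):=2^l\max\bigl(1,\mu(\pa(t_l))\bigr)\qquad\text{and}\qquad\mu:=\mu(t_l)\,\nu_{t_l}\ \text{ on }Q_{t_l},\]
where the maximum is read as $1$ if $t_l$ is the root. A vertex has at most two children that are not tops. Hence
\[ \sum_{u\in\Chi(v)}\frac{\mu(v)}{\mu(u)}\le2\cdot2+\sum_l2^{-l}\le5\qquad\text{for all }v.\]
It follows that $|Bf(v)|\,\mu(v)\le5\sup_{u\in\Chi(v)}|f(u)|\,\mu(u)$, so $B$ is bounded on $\ell_p(V,\mu)$.

\smallskip
\emph{The ergodic measure.} Let $t$ be a top. Let $Y(\omega)$ be the indicator function of the union of the ray $\gamma^t(\sigma^{-|t|}\omega)$ and the set of ancestors of $t$. This is a random flow, and
\[ \|\widetilde Y_{|t|+k}(\omega)\|=\mu(t)\,\nu_t\bigl(\gamma^t_k(\sigma^k\omega)\bigr)\qquad\text{for }k\ge0.\]
These norms are almost surely summable, and $\mu$ is summable over the ancestors of $t$. So $Y$ is admissible. If $v$ lies in $Q_t$ or is an ancestor of $t$, then $Y_{|v|}=e_v$ with positive probability. By Proposition \ref{M}(a), the subspace $\cM(B)$ contains every $e_v$, and Proposition \ref{M}(b) provides the measure.

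\smallskip
\emph{The periodic points.} Let $W$ consist of all the tops and all the elements of the sets $W_t$. Then $\sum_{u\in W}1/\mu(u)\le2\sum_l2^{-l}<\infty$. A ray starting in $V_0$ either contains infinitely many tops, or eventually stays in some $Q_t$ with $t\in V_0$. In both cases it meets $W$ infinitely often. By Fact \ref{cut}, all unimodular eigenvectors, and in particular all fixed points, vanish on $V_0$. By Fact \ref{per}, so do all periodic points.
\end{proof}

\section{Additional facts}\label{S6}

\subsection{Constant weights}
When $p>1$, the weights of Lemma \ref{barrier} can be simulated by branching. This gives a counterexample among the Rolewicz operators on trees considered in \cite{GP1,GP2}.

\begin{proposition}
Let $1<p<\infty$. There are a rooted tree $V$ of bounded degree and a number $\lambda>0$ such that the shift on $\ell_p(V)$ with all weights equal to $\lambda$ is frequently hypercyclic but not chaotic.
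\end{proposition}
\begin{proof}
Apply Lemma \ref{barrier} in the binary tree. Let $p'$ be the conjugate exponent of $p$. Choose an integer $q\ge2^{p'}$, and put $\alpha:=(\log_2q)/p'\ge1$ and $\lambda:=2^{-\alpha}$. For $u\in Q\setminus\{o\}$, let $n_u$ be $1$, $q$ or $q^2$ according as $\nu(u)/\nu(\pa(u))$ is $2$, $1$ or $\frac12$.

We build $V$ as a tree lying over $Q$. Its root lies over $o$, and each vertex over $v$ has $n_u$ children over each child $u$ of $v$. Let $n(v)$ be the number of vertices over $v$. By induction,
\begin{equation}\label{inflate}
\lambda^{-|v|}\,n(v)^{-1/p'}=\nu(v)^\alpha.
\end{equation}
The shift with weights $\lambda$ is bounded and corresponds to $\mu(t)=\lambda^{-|t|}$.

Let $f\in\ell_p(V,\mu)$ be a fixed point, and let $g(v)$ be the sum of $f$ over the vertices lying over $v$. By H\"older's inequality and \eqref{inflate}, $g$ is a fixed point of the shift on $\ell_p(Q,\nu^\alpha)$. Since $\sum_W\nu^{-\alpha}\le1$, Fact \ref{cut} gives $g=0$. So $f$ vanishes at the root, and $B$ is not chaotic by Fact \ref{per}.

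Now let $t\in V$ lie over $v$. If $v$ is not on $\gamma(\omega)$, put $Y(\omega):=0$. Otherwise, let $Y(\omega)$ be the flow that equals $1$ at $t$ and at its ancestors, and that at each level $k>|t|$ spreads a unit mass evenly over the $n(\gamma_k)/n(v)$ descendants of $t$ lying over $\gamma_k$. By \eqref{inflate}, we have $\|Y_k\|\le n(v)^{1/p'}\nu(\gamma_k)^\alpha$ for $k\ge|t|$. Hence $Y$ is admissible. Since $Y_{|t|}=e_t$ with positive probability, we conclude by Proposition \ref{M}.
\end{proof}

\subsection{Matrix weights}
If a shift has dense range and the spaces $X_k$ are finite-dimensional, then their dimensions are non-decreasing. For unilateral shifts, we can say exactly when the Bayart--Ruzsa theorem holds.

\begin{proposition}
Let $(D_k)_{k\ge0}$ be a non-decreasing sequence of positive integers, and let $X$ be the $\ell_p$-sum of the spaces $X_k=\ell_p^{D_k}$, $k\ge0$. Every frequently hypercyclic shift on $X$ is chaotic if and only if $(D_k)$ is bounded.
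\end{proposition}
\begin{proof}
Assume that $D_k$ is constant for $k\ge k_0$, and let $B$ be frequently hypercyclic. The maps $B:X_k\to X_{k-1}$ are onto, and hence bijective for $k>k_0$. So $y\mapsto y_k$ maps $\cF$ onto $X_k$ for every $k$, and is an isomorphism for $k=k_0$. By Theorem \ref{criterion} and Lemma \ref{tight}(a), there is an admissible random flow $Y$ such that the law of $Y_{k_0}$ has full support. The law of $Y$ then has full support in $\cF$.

Fix a norm on $\cF$ and a finite $\frac14$-net of its unit sphere. Let $a_k$ be the norm of the map $y\mapsto y_k$. For each $k$, we have $\|y_k\|\ge a_k/2$ on the ball of radius $\frac14$ around some point of the net. Hence $\inf_k\PP(\|Y_k\|\ge a_k/2)>0$, and $\sum a_k^p<\infty$ by Lemma \ref{tight}(b). So every flow is a fixed point, and $B$ is chaotic by Fact \ref{per}.

Assume now that $D_k\to\infty$. We build a tree with its root at level $-1$ and with $D_k$ vertices at each level $k\ge0$. Enumerate the non-root vertices level by level. At the $l$-th index $k$ such that $D_{k+1}>D_k$, give $1+D_{k+1}-D_k$ children to one descendant, of level $k$, of the $l$-th vertex. Give one child to every other non-root vertex. This tree has no bare vertex. Take the shift provided by the last assertion of Theorem \ref{trees}, and delete the root coordinate. The result is a shift on $X$ which is a factor of the original one, and hence is frequently hypercyclic. Its fixed points extend to fixed points on the tree, so they are zero, and it is not chaotic.
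\end{proof}

\subsection{Invariant measures and fixed points}
By \cite[Proposition 2.1]{GMM2}, a weighted shift on $\ell_p(\Z_+)$ that has an invariant measure other than $\delta_0$ has a non-zero fixed point. On trees, this property is governed by a more restrictive condition than that of Theorem \ref{trees}.

\begin{proposition}
Let $V$ be a rooted tree and $1\le p<\infty$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item Every weighted shift on $\ell_p(V)$ with an invariant measure other than $\delta_0$ has a non-zero fixed point.
\item $V$ has at most countably many rays.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (b). We first show that every non-zero flow $y$ is bounded away from $0$ on some ray. Multiplying by a scalar and taking the real part, we may assume that $y$ is real and $y(v)=1$ for some $v$. Descend at random from $v$, choosing at each step a child with probability proportional to the positive part $y^+$. By induction, each vertex $u$ is visited with probability at most $y^+(u)$. Some ray is followed with probability $c>0$, and then $y\ge c$ on this ray.

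Let $Y$ be an admissible random flow that is not almost surely $0$. By countability, there are a ray $(u_k)$ and $c>0$ such that, with positive probability, $|Y|\ge c$ at every $u_k$. Lemma \ref{tight}(b) gives $\sum_k\mu(u_k)^p<\infty$. The indicator function of this ray, extended up to the root, is a fixed point. With Lemma \ref{tight}(a), this proves (a).

If (b) fails, the vertices from which uncountably many rays start form a rooted tree with no leaf and no bare vertex. Apply Lemma \ref{barrier} to this tree, and put $\mu:=\nu$ on $Q$. Enumerate $V\setminus Q$ as $u_1,u_2,\dots$, and define $\mu(u_l):=2^l\max(1,\mu(\pa(u_l)))$ by induction on the level. As in Section \ref{S5}, $B$ is bounded and the indicator function of $\gamma$ is an admissible random flow. Its diagonal is never $0$. On the other hand, Fact \ref{cut}, applied to the set $W\cup(V\setminus Q)$, shows that $0$ is the only fixed point.
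\end{proof}

\section{Some questions}\label{S7}

Theorem \ref{criterion} does not cover $\ell_1(V)$ when some level of $V$ is infinite, because Fact \ref{flow} uses weak compactness.

\begin{question}
Let $V$ be a tree with an infinite level. Is every $\mathcal U$-frequently hypercyclic weighted shift on $\ell_1(V)$ frequently hypercyclic?
\end{question}

The random sets given by Lemma \ref{corr} come with no mixing property.

\begin{question}
Which frequently hypercyclic weighted shifts on trees have a strongly mixing measure with full support?
\end{question}

Finally, Theorem \ref{criterion} also applies to directed graphs in which each edge joins a level to the next one, and a vertex may have several parents.

\begin{question}
On which of these graphs is every frequently hypercyclic weighted shift chaotic?
\end{question}

\end{document}
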